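# A short proof of Sun's theorem on Delannoy and Schröder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let
$$D_n(x)=\sum_{k=0}^n\binom nk^2x^k(x+1)^{n-k},\qquad s_n(x)=\sum_{k=1}^n\frac1n\binom nk\binom n{k-1}x^{k-1}(x+1)^{n-k}$$
be the Delannoy and the little Schröder polynomials. Z.-W. Sun expanded $\frac1n\sum_{k=0}^{n-1}D_k(x)s_{k+1}(x)$ as an explicit integer polynomial in $x(x+1)$, and he determined the sum modulo $p^3$ when $n=p$ is an odd prime. We give a short, self-contained proof of both results. It rests on the observation that the sum telescopes to a Turán determinant:
$$\frac1n\sum_{k=0}^{n-1}D_k(x)s_{k+1}(x)=\frac{D_{n-1}(x)D_{n+1}(x)-D_n(x)^2}{2x(x+1)}.$$
The supercongruence then follows from the binomial theorem and Fermat's little theorem.

*2020 Mathematics Subject Classification.* Primary 11A07, 11B65; Secondary 05A19, 33C45.

*Keywords.* Congruence, Delannoy number, Schröder number, Motzkin number, Turán determinant.

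## 1. Introduction

For $n\in\mathbb N=\{0,1,2,\ldots\}$, the number of walks from $(0,0)$ to $(n,n)$ with steps $(1,0)$, $(0,1)$, $(1,1)$ is the central Delannoy number
$$D_n=\sum_{k=0}^n\binom nk^22^k.$$
If $n\in\mathbb Z^+=\{1,2,3,\ldots\}$, exactly $2s_n$ of these walks stay weakly below the diagonal, where
$$s_n=\sum_{k=1}^nN(n,k)2^{k-1},\qquad N(n,k)=\frac1n\binom nk\binom n{k-1}.$$
The $s_n$ are the little Schröder numbers and the $N(n,k)$ are the Narayana numbers. We write $C_k=\binom{2k}k/(k+1)$ for the Catalan numbers.

Many congruences are known for sums of products of these numbers. For instance, Sun [S14] showed that $n^2$ divides $\sum_{k=0}^{n-1}(2k+1)D_k^2$. Liu [L] determined $\sum_{k=1}^{p-1}D_ks_k$ modulo $p^4$ for primes $p>3$, settling a conjecture from [S11]. This paper concerns the following polynomials, studied in [S18].

*Definition* 1.1. For $n\in\mathbb N$ and $n\in\mathbb Z^+$ respectively, put
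$$D_n(x)=\sum_{k=0}^n\binom nk^2x^k(x+1)^{n-k},\qquad s_n(x)=\sum_{k=1}^nN(n,k)x^{k-1}(x+1)^{n-k}.\tag{1.1}$$

Their values at $x=1$ are $D_n$ and $s_n$. Our aim is a simpler proof of the main theorem of [S18].

**Theorem 1.1** (Sun [S18, Theorem 1.1]). (i) *If $n\in\mathbb Z^+$, then*
$$\frac1n\sum_{k=0}^{n-1}D_k(x)s_{k+1}(x)=W_n(x(x+1)),\tag{1.2}$$
*where*
$$W_n(x)=\sum_{k=1}^nw(n,k)C_{k-1}x^{k-1},\qquad w(n,k)=\frac1k\binom{n-1}{k-1}\binom{n+k}{k-1}.\tag{1.3}$$
*The numbers $w(n,k)$ are integers, so $W_n(x)\in\mathbb Z[x]$.*

(ii) *Let $p$ be an odd prime and $x$ a $p$-adic integer. If $x\equiv0,-1\pmod p$, then*
$$\sum_{k=0}^{p-1}D_k(x)s_{k+1}(x)\equiv p\,(1-x(x+1))\pmod{p^3}.\tag{1.4}$$
*In all other cases,*
$$\sum_{k=0}^{p-1}D_k(x)s_{k+1}(x)\equiv2p^2+\frac{2x+1}{x(x+1)}\,p^2\left(x^2q_p(x)-(x+1)^2q_p(x+1)\right)\pmod{p^3},\tag{1.5}$$
*where $q_p(z)=(z^{p-1}-1)/p$.*

*Remark* 1.1. The only earlier proof known to us is the original one. There, part (i) is derived from two product formulas quoted from another paper (see [S18, Lemma 2.2]) and the evaluation of a double sum. Part (ii) requires a term-by-term analysis of $W_p$ (see [S18, Lemma 2.4]). That analysis uses Lucas sequences, treats $x\equiv-1/2\pmod p$ separately, and quotes congruences for $\sum C_k/m^k$ and $\sum\binom{2k}k/(km^k)$ from three further papers.

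We replace all of this by the closed form
$$\frac1n\sum_{k=0}^{n-1}D_k(x)s_{k+1}(x)=\frac{D_{n-1}(x)D_{n+1}(x)-D_n(x)^2}{2x(x+1)}.\tag{1.6}$$
Two first-order relations give the coefficients of the right-hand side, which proves (i). For (1.5) it suffices to reduce $D_{p-1}(x)$ and $D_p(x)$ modulo $p^2$, and this can be done directly from (1.1). No result is quoted from the literature and no computer algebra is needed.

*Remark* 1.2. The closest earlier argument is that of Jia and Huang [JH]. They telescoped the different sum $\sum_{k=1}^n(-1)^{n-k}(4k^2+2k-1)D_{k-1}s_k$ and obtained a congruence modulo $p^2$ from the boundary terms. Cui and Z.-H. Sun [CS] use closed forms of Christoffel–Darboux type in the same way. Since $D_n(x)$ is the Legendre polynomial $P_n(2x+1)$, the numerator in (1.6) is, up to sign, the determinant studied by Turán [T]. Many identities for it are classical (see [MT], [Da], [BS] and Remark 2.1). Our contribution is to recognize Sun's sum as this determinant and to deduce Theorem 1.1 from that fact.

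A companion result of Sun, originally proved with the Zeilberger algorithm, also has a short proof.

**Theorem 1.2** (Sun [S18, Theorem 1.2]). *Every odd prime $p$ satisfies the coefficientwise congruence*
$$\sum_{k=0}^{p-1}kD_k(x)s_{k+1}(x)\equiv2(x(x+1))^{(p-1)/2}\pmod p.\tag{1.7}$$

Both theorems are proved in Section 2. Section 3 carries (1.6) over to central trinomial coefficients and Motzkin numbers.

From now on, $D_n$ and $s_n$ stand for the polynomials $D_n(x)$ and $s_n(x)$, and a prime denotes $d/dx$. We set
$$t=2x+1,\qquad y=x(x+1),\qquad \Delta_n=D_{n-1}D_{n+1}-D_n^2.$$
Thus $y'=t$ and $t^2-4y=1$.

## 2. Proofs of Theorems 1.1 and 1.2

**Lemma 2.1.** *For $n\in\mathbb Z^+$,*
$$D_n'=n(n+1)s_n,\qquad (ys_n)'=D_n,\tag{2.1}$$
$$D_{n+1}=tD_n+2nys_n,\tag{2.2}$$
$$D_{n-1}=tD_n-2(n+1)ys_n.\tag{2.3}$$

*Proof.* Note that $t=x+(x+1)$ and $ys_n=\sum_kN(n,k)x^k(x+1)^{n+1-k}$. On collecting the terms $x^i(x+1)^j$, the three identities in (2.1) and (2.2) reduce to
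$$\begin{aligned}
k\binom nk^2+(n-k+1)\binom n{k-1}^2&=n(n+1)N(n,k),\\
(k+1)N(n,k+1)+(n-k+1)N(n,k)&=\binom nk^2,\\
\binom nk^2+\binom n{k-1}^2+2nN(n,k)&=\binom{n+1}k^2.
\end{aligned}$$
The first two follow from $k\binom nk=(n-k+1)\binom n{k-1}$, and the third is the square of Pascal's rule.

For $n=1$, (2.3) says that $1=t^2-4y$. Differentiating (2.2) and using (2.1) gives $(n+2)s_{n+1}=2D_n+nts_n$. Hence
$$tD_{n+1}-2(n+2)ys_{n+1}=(t^2-4y)D_n=D_n,$$
which is (2.3) for all the remaining indices. ∎

**Lemma 2.2.** *Identity (1.6) holds. That is, for $n\in\mathbb Z^+$,*
$$n\Delta_n=2y\sum_{k=0}^{n-1}D_ks_{k+1}.\tag{2.4}$$

*Proof.* Let $k\ge1$. Using (2.2) twice in the first line below, and (2.3) twice in the second, we get
$$\begin{aligned}
\Delta_{k+1}&=D_k(D_{k+2}-tD_{k+1})-D_{k+1}(D_{k+1}-tD_k)=2y\big((k+1)D_ks_{k+1}-kD_{k+1}s_k\big),\\
\Delta_k&=D_k(tD_{k+1}-D_k)-D_{k+1}(tD_k-D_{k-1})=2y\big((k+2)D_ks_{k+1}-(k+1)D_{k+1}s_k\big).
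\end{aligned}$$
Therefore $(k+1)\Delta_{k+1}-k\Delta_k=2yD_ks_{k+1}$. Since $\Delta_1=2y=2yD_0s_1$, summation gives (2.4). ∎

**Lemma 2.3.** *For $n\in\mathbb Z^+$ we have $\Delta_n=2yW_n(y)$.*

*Proof.* By (1.1), $D_n(-1-x)=(-1)^nD_n(x)$. So $D_n^2$ and $\Delta_n$ are even polynomials in $t$, and hence polynomials in $y$ of degree at most $n$. Write
$$D_n^2=\sum_ke_{n,k}y^k,\qquad \Delta_n=\sum_kf_{n,k}y^k.$$
We shall compare coefficients by means of $y\,(y^k)'=kty^k$.

By Lemma 2.1, $2yD_n'=n(tD_n-D_{n-1})$ and $2yD_{n-1}'=n(D_n-tD_{n-1})$, the latter being trivial for $n=1$. Thus
$$y\,(D_n^2+D_{n-1}^2)'=nt\,(D_n^2-D_{n-1}^2),$$
which means that $(n-k)e_{n,k}=(n+k)e_{n-1,k}$. The leading coefficient of $D_k$ is $\sum_j\binom kj^2=\binom{2k}k$, so $e_{k,k}=\binom{2k}k^2$. Induction on $n\ge k$ gives
$$e_{n,k}=\binom nk\binom{n+k}k\binom{2k}k.\tag{2.5}$$

Next, multiply (2.2) by (2.3), and then differentiate with the help of (2.1):
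$$\begin{aligned}
\Delta_n&=4yD_n^2-2tD_n\cdot ys_n-4n(n+1)(ys_n)^2,\\
\Delta_n'&=2tD_n^2-4D_n\cdot ys_n-2n(n+1)tys_n^2.
\end{aligned}$$
It follows that
$$2y\Delta_n'-t\Delta_n=2(t^2-4y)\,yD_ns_n=\frac{y\,(D_n^2)'}{n(n+1)},$$
which means that $(2k-1)f_{n,k}=ke_{n,k}/(n(n+1))$. So $f_{n,0}=0$, and for $1\le k\le n$ formula (2.5) yields
$$f_{n,k}=\frac kn\binom nk\cdot\frac1{n+1}\binom{n+k}k\cdot\frac1{2k-1}\binom{2k}k
=\binom{n-1}{k-1}\cdot\frac1k\binom{n+k}{k-1}\cdot2C_{k-1}.$$
This equals $2w(n,k)C_{k-1}$, as required. ∎

*Remark* 2.1. Lemma 2.1 restates the differential equation and the standard recurrences of the Legendre polynomials, and (2.5) is a special case of Clausen's formula. We included their proofs to keep the argument self-contained. Berg and Szwarc [BS, Theorem 2.3] use relations like (2.2) and (2.3) to rewrite Turán determinants. The idea of differentiating Turán's determinant goes back to Madhava Rao and Thiruvenkatachar [MT], and the expansion in Lemma 2.3 is equivalent to an integral representation due to Lupaş [Lu].

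*Proof of Theorem 1.1.* (i) Lemmas 2.2 and 2.3 give (1.2). As noted in [S18], both
$$nw(n,k)=\binom nk\binom{n+k}{k-1}\quad\text{and}\quad(n+1)w(n,k)=\binom{n-1}{k-1}\binom{n+k}k$$
are integers, and hence so is their difference $w(n,k)$.

(ii) If $p\mid y$, then $W_p(y)\equiv1+\frac12(p-1)(p+2)y\equiv1-y\pmod{p^2}$, and (1.4) follows from (1.2).

Now suppose that $p\nmid y$, and put
$$\alpha=x^p-x=px\,q_p(x),\qquad\beta=(x+1)^p-(x+1)=p(x+1)\,q_p(x+1).$$
Both are multiples of $p$. Since $p\mid\binom pk$ for $0<k<p$, the definition (1.1) gives
$$D_p\equiv x^p+(x+1)^p=t+\alpha+\beta\pmod{p^2},\qquad s_p\equiv x^{p-1}+(x+1)^{p-1}\equiv2\pmod p.$$
For $0\le k<p$, squaring $(-1)^k\binom{p-1}k-1\equiv0\pmod p$ shows that
$$\binom{p-1}k^2\equiv2(-1)^k\binom{p-1}k-1\pmod{p^2}.$$
So the binomial theorem and the geometric sum give
$$D_{p-1}\equiv2\big((x+1)-x\big)^{p-1}-\big((x+1)^p-x^p\big)=1+\alpha-\beta\pmod{p^2}.$$
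In particular, $tD_{p-1}-D_p\equiv2x\alpha-2(x+1)\beta\pmod{p^2}$, and this is a multiple of $p$. By (2.2),
$$\Delta_p=D_p\,(tD_{p-1}-D_p)+2py\,D_{p-1}s_p\equiv2t\big(x\alpha-(x+1)\beta\big)+4py\pmod{p^2}.$$
Multiplying by $p/(2y)$ and applying (2.4), we obtain (1.5). ∎

*Proof of Theorem 1.2.* By (1.2), $\sum_{n=1}^pnW_n(y)=\sum_{k=0}^{p-1}(p-k)D_ks_{k+1}$. Hence
$$\sum_{k=0}^{p-1}kD_ks_{k+1}\equiv-\sum_{n=1}^{p-1}nW_n(y)=-\sum_{k=1}^{p-1}C_{k-1}y^{k-1}\sum_{n=0}^{p-1}\binom nk\binom{n+k}{k-1}\pmod p.$$
Let $m=(p+1)/2$. If $m<k<p$, then $p\mid C_{k-1}$. If $k<m$, the inner summand is a polynomial in $n$ of degree $2k-1<p-1$ with $p$-integral coefficients, so the inner sum vanishes modulo $p$.

It remains to consider $k=m$. Here $\binom nm=0$ for $n<m$, and $p\mid\binom{n+m}{m-1}$ for $m\le n\le p-2$. Thus the inner sum is congruent to its last term, $\binom{p-1}m\binom{p+m-1}{m-1}\equiv(-1)^m$. Since $C_{m-1}=\frac1m\binom{p-1}{m-1}\equiv2(-1)^{m-1}\pmod p$, we arrive at (1.7). ∎

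## 3. An application to central trinomial coefficients and Motzkin numbers

Following [S14], let $T_n(b,c)$ be the coefficient of $z^n$ in $(z^2+bz+c)^n$, and let $M_n(b,c)$ be the corresponding generalized Motzkin number. Explicitly,
$$T_n(b,c)=\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}\binom{2k}kb^{n-2k}c^k,\qquad M_n(b,c)=\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}C_kb^{n-2k}c^k.\tag{3.1}$$
Sun proved (3.2) and (3.4) below in [S18, (3.7) and (3.8)], in answer to [S14, Conjecture 5.5]. He also refined (3.4) modulo $p^3$, which we do not pursue. The closed form (3.3) gives a quick route to (3.4).

**Theorem 3.1.** *Let $b,c\in\mathbb Z$ and $d=b^2-4c$, and abbreviate $T_k=T_k(b,c)$ and $M_k=M_k(b,c)$. For $n\in\mathbb Z^+$,*
$$\frac1n\sum_{k=0}^{n-1}T_kM_kd^{n-1-k}=\sum_{k=1}^nw(n,k)C_{k-1}c^{k-1}d^{n-k}\in\mathbb Z\tag{3.2}$$
*and*
$$2c\sum_{k=0}^{n-1}T_kM_kd^{n-1-k}=n\,(T_{n-1}T_{n+1}-T_n^2).\tag{3.3}$$
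*If $p$ is an odd prime with $p\nmid cd$, then, with $(\frac\cdot p)$ the Legendre symbol,*
$$\sum_{k=0}^{p-1}\frac{T_kM_k}{d^k}\equiv\frac{pb^2}{2c}\left(\left(\frac dp\right)-1\right)\pmod{p^2}.\tag{3.4}$$

*Proof.* Pascal's rule and the equality $\binom n{2k-1}\binom{2k}k=2n\binom{n-1}{2k-2}C_{k-1}$ give the polynomial identity
$$T_{n+1}(b,c)=bT_n(b,c)+2ncM_{n-1}(b,c).\tag{3.5}$$
Since $z^2+tz+y=(z+x)(z+x+1)$, we have $T_n(t,y)=D_n$. Comparing (3.5) with (2.2) then shows that $M_{n-1}(t,y)=s_n$.

The equalities in (3.2) and (3.3) are polynomial identities in $b$ and $c$, so we may assume $d\ne0$. Take $x=(b/\sqrt d-1)/2$, so that $t=b/\sqrt d$ and $y=c/d$. By (3.1),
$$T_k=(\sqrt d)^kD_k,\qquad M_k=(\sqrt d)^ks_{k+1}.$$
Now (3.2) follows from Theorem 1.1(i), and (3.3) follows from (2.4).

Finally, (3.1) and (3.5) give $T_p\equiv b$ and $T_{p+1}\equiv b^2\pmod p$. For $0\le k\le(p-1)/2$ we have $\binom{p-1}{2k}\binom{2k}k\equiv(-4)^k\binom{(p-1)/2}k\pmod p$, whence $T_{p-1}\equiv d^{(p-1)/2}\equiv(\frac dp)\pmod p$. (These values of $T_p$ and $T_{p-1}$ are well known; see [CS, (2.9)].) Substituting in (3.3) with $n=p$ and dividing by $2cd^{p-1}$ proves (3.4). ∎
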